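# Short proofs of the Gaifullin–Petrov theorems on cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaifullin and Petrov proved a criterion for two cylinders to be isomorphic, two theorems on maximal tori in automorphism groups of cylinders, and the generic flexibility of cylinders over non-rigid trinomial varieties. We give short proofs of all four theorems, based on one change of variables. A brief additional argument shows that the trinomial cylinders are flexible.

## 1. Results and earlier work

The field $K$ is algebraically closed of characteristic zero. Varieties are affine and irreducible, and LND means locally nilpotent $K$-derivation. The letter $u$ always denotes a new variable.

For a $K$-domain $R$, call $f\in R[z]$ *separable* if $\deg f\ge1$ and $(f,f')=R[z]$. An example is $\alpha z^k+1$ with $\alpha\neq0$ and $k\ge1$. For $m\ge1$ and positive integers $k_i$, write
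$$w=y_1\cdots y_m,\qquad N=y_1^{k_1}\cdots y_m^{k_m}.$$

A smooth point of $X$ is *flexible* if the LNDs span its tangent space. The flexible points form an open $\operatorname{Aut}(X)$-stable set. If nonempty, this set is one orbit of the group generated by all $\mathbb G_a$-actions [AFKKZ, Corollary 1.11], and $X$ is called *generically flexible*. If it is the whole smooth locus, $X$ is called *flexible*. The invariants $\mathrm{ML}(X)$ and $\mathrm{FML}(X)$ consist of the regular, respectively rational, functions killed by all LNDs.

The paper [GP] has four principal theorems. We prove each in the following form.

**Theorem A** ([GP, Theorem 4.6]). *Let $z=(z_1,\dots,z_k)$ and let $h_1,\dots,h_l$ be polynomials such that both rings*
$$C_e=K[x,y,z]/\big(h_j(xy^e,y,z):1\le j\le l\big),\qquad e=1,2,$$
*are domains. Let $\delta$ be an LND of $C_2$ such that $\delta y=0$, $\delta x=g(y,z)$, and each $\delta z_i$ is a polynomial in $y,z$ lying in $yC_2$. If $g(0,z)$ and the $h_j(0,0,z)$ generate the unit ideal of $K[z]$, then $C_2[u]\cong C_1[u]$.*

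**Theorem B** ([GP, Theorem 5.3]). *Let $W$ be a variety, let $V=W\times\mathbb A^1$, and let $f\in K[W][z]=K[V]$ be separable. Suppose a torus $T\subset\operatorname{Aut}(V)$ fixes $f$, and $f$ is not a semi-invariant of nonzero weight for any torus in $\operatorname{Aut}(V)$ containing $T$. Put $X=\{xN=f\}\times\mathbb A^1$. Then $\operatorname{Aut}(X)$ has infinitely many conjugacy classes of maximal tori.*

**Theorem C** ([GP, Theorem 6.4]). *Let $f\in K[z]$ have degree $d\ge2$ and simple roots. Put $X=\{xN=f(z)\}\times\mathbb A^1$. Then $\operatorname{Aut}(X)$ has maximal tori of each dimension $1,\dots,m+1=\dim X-1$.*

**Theorem D** ([GP, Theorem 10.1]). *Let $Y$ be a non-rigid trinomial variety in which every variable occurs in one of the monomials (see §5). For $\theta\ge1$, the variety $X=Y\times\mathbb A^\theta$ is generically flexible. In particular, $\mathrm{ML}(X)=\mathrm{FML}(X)=K$.*

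### Earlier work

Danielewski [Da] found the first isomorphic cylinders of this kind and the resulting non-conjugate tori. Dubouloz [Du] and Gupta–Sen [GS] gave further families. Moser-Jauslin and Poloni [MP] gave explicit isomorphisms for surfaces.

Flexibility is known for several classes of trinomial varieties [G1, IV, I]. It was recently proved for the cylinder over the Russell cubic [P] and for cylinders over a family of Koras–Russell threefolds [ADWW]. To my knowledge, the only proofs of the four theorems in the generality of [GP] are the original ones.

### What is new

The main contribution is the simplification of the proofs.

| Theorem | Proof in [GP] | Proof here |
|---|---|---|
| A | van den Essen's kernel algorithm, Gröbner bases, plinth ideals | one substitution (Lemma 1) |
| B | A, then comparison of weight systems under $\mathrm{GL}_n(\mathbb Z)$ | Lemma 1, then the stabilizer of one point |
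| C | repeated use of A, and the automorphism groups computed in [G2] | Lemma 1, a degree estimate, and comparison of coefficients |
| D | kernel computations, factorial gradings, iterated Bhatwadekar technique, bisuspensions | Lemma 1, then a triangular family of LNDs |

The statements are also slightly stronger. In A, [GP] requires $y^2\mid\delta z_i$, and in B it takes $f=\alpha z^k+1$. In §6 we show that the varieties in D are flexible. This is announced without proof in [GP, §10] as forthcoming work of Petrov. We also recover the remaining theorem of [GP], Theorem 8.10, without its grading hypothesis.

Several ideas are borrowed.

- Lemma 1 uses the viewpoint of affine modifications [KZ].
- Lemma 4 is a form of the isolated semi-invariant argument of [BG].
- Step 1 of §4 is Makar-Limanov's filtration method [ML].
- Localizing, transporting an LND through a cylinder isomorphism, and clearing denominators was done for the Russell cubic in [DMJP, §7].
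- Varying the base of a cylinder to obtain different tori, and the factorization $\rho\gamma$ in §5, follow [Da, GP].

No result proved in [GP] is used. Like [GP], we use the known criterion for a trinomial variety to be non-rigid. It serves only to put the hypothesis of D into explicit form.

### Standard facts

For (F1) and (F2), see [F, Chapter 1].

**(F1)** For an LND $D$ of a domain, $\deg_Dv=\max\{n:D^nv\ne0\}$ is additive on products. Hence $D$ kills the factors of any nonzero element that it kills, and $v\mid Dv$ implies $Dv=0$.

**(F2)** If $B$ is a finitely generated domain and $D$ is an LND of a localization $S^{-1}B$, then $sD$ is an LND of $B$ for some $s\in S$. Indeed, $D$ kills units, so it suffices to clear denominators on generators.

**(F3)** For a torus acting on a domain, factors of a nonzero semi-invariant are semi-invariant. To see this, order the character lattice and compare highest and lowest components.

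## 2. The change of variables

**Lemma 1.** *Let $\partial$ be an LND of a $K$-domain $A$, let $a\in A$, and let $0\ne b\in\ker\partial$. If $\partial a$ is invertible modulo $b$, then $A[a/b][u]\cong A[u]$ as algebras over $\ker\partial$.*

*Proof.* Put $\partial u=0$. The automorphism $\exp(u\partial)$ of $A[1/b][u]$ fixes $\ker\partial$ and preserves $A[u]$. It therefore maps $A[u][a/b]$ onto $A[u][P/b]$, where
$$P(u)=a+u\,\partial a+\tfrac12u^2\,\partial^2a+\cdots.$$
We claim that, modulo $b$, the polynomial $P$ is a unit times $u-c$ for some $c\in A$. Then the ideals $(b,P)$ and $(b,u-c)$ of $A[u]$ coincide, so
$$A[u]\Big[\frac Pb\Big]=A[u]\Big[\frac{u-c}b\Big]=A\Big[\frac{u-c}b\Big].$$
The last ring is a polynomial ring in one variable over $A$, as required.

To prove the claim, work modulo $b$. The derivative $P'=\exp(u\partial)(\partial a)$ is a unit, so its nonconstant coefficients are nilpotent. Thus $P=a+u\,\partial a$ up to nilpotents, and $P(c_0)$ is nilpotent for $c_0=-a/\partial a$. Newton's iteration $c_{n+1}=c_n-P(c_n)/P'(c_n)$ gives $P(c_n)^2\mid P(c_{n+1})$, so it reaches a root $c$. The quotient $P/(u-c)$ equals $\partial a$ up to nilpotents and is therefore a unit. ∎

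**Proof of Theorem A.** We have $C_1/(y)=C_2/(y)$, and $x\mapsto xy$ gives $C_1[1/y]\cong C_2[1/y]$. If $y=0$ in one of the two domains, it follows that $y=0$ in both and $C_1=C_2$.

Otherwise, identify $C_1$ with $A=K[a,y,z]\subset C_2$, where $a=xy$. Then $C_2=A[a/y]$. Since $C_1/(y)=C_2/(y)$, a polynomial in $y,z$ that lies in $yC_2$ also lies in $yA$. Hence the LND $\partial=\delta/y$ of $C_2[1/y]$ satisfies
$$\partial z_i\in A,\qquad \partial y=0,\qquad \partial a=g.$$
So $\partial$ preserves $A$. By hypothesis, $g$ is invertible modulo $yA$. Apply Lemma 1 with $b=y$. ∎

Now let $R$ be a $K$-domain, let $f\in R[z]$ be separable, and let $q\in R[y]=R[y_1,\dots,y_m]$. Put
$$C(N,q)=R[x,y,z]/(xN-f-wq)=R\Big[y,z,\frac{f+wq}N\Big]\subset R[y^{\pm1},z].$$
The second description holds because the primes $y_i$ do not divide $xN-f-wq$, so they are not zero divisors in the quotient.

**Corollary 2.** *There is an $R[y]$-algebra isomorphism $C(N,q)[u]\cong C(w,0)[u]$.*

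*Proof.* In Lemma 1 take
$$A=C(w,0),\qquad \partial=w\frac{\partial}{\partial z},\qquad a=\frac fw+q,\qquad b=\frac Nw.$$
Then $A[a/b]=C(N,q)$ and $\partial a=f'$. Since $f\in wA$, the element $f'$ is invertible modulo $w$. It is then invertible modulo $b$, which divides a power of $w$. ∎

**Corollary 3.** *For each $j$, there is an LND $D$ of $C(N,0)[u]$ that kills $R$ and all $y_l$ with $l\ne j$, such that $Dy_j$ is nonzero and invertible modulo $y_j$.*

*Proof.* By Corollary 2, we may assume that the equation is $xw=f$. Take the triangular derivation
$$D=f'\frac{\partial}{\partial y_j}+\frac{xw}{y_j}\frac{\partial}{\partial z}.$$
It kills $xw-f$, and $f'$ is invertible modulo $y_j$ because $y_j\mid f$. ∎

## 3. Non-conjugate maximal tori

**Lemma 4.** *Let a torus $\mathbb T$ act on a domain generated by eigenvectors of a one-parameter subgroup of $\mathbb T$. If exactly one of these generators, $v$, has positive weight, then $v$ is $\mathbb T$-semi-invariant.*

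*Proof.* The eigenspace containing $v$ is $\mathbb T$-stable, so it contains a nonzero $\mathbb T$-semi-invariant. Every element of this eigenspace is divisible by $v$. Apply (F3). ∎

**Proof of Theorem B.** Fix $n\ge1$. By Corollary 2,
$$X\cong\{xy_1^ny_2\cdots y_m=f\}\times\mathbb A^1.$$
The torus $S=(K^\times)^{m+1}$ acts by scaling $y_1,\dots,y_m,u$ independently and scaling $x$ so as to preserve the equation. Its ring of invariants is $K[V]$. Choose a maximal torus $\mathbb T_n\supset S\times T$ in $\operatorname{Aut}(X)$.

By Lemma 4, the functions $y_i$ and $x$ are $\mathbb T_n$-semi-invariant. For $y_i$ use the $i$-th factor of $S$, and for $x$ use the inverse of the first factor. Hence $f$ is semi-invariant. Since $\mathbb T_n$ commutes with $S$, it acts on $V$ through a torus containing $T$. The hypothesis now shows that $f$ is invariant.

Let $H\subset\mathbb T_n$ be the stabilizer of a point with
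$$f=y_1=u=0,\qquad x=y_2=\dots=y_m=1,$$
and let $\chi$ be the weight of $y_1$. The weights of $x,y_2,\dots,y_m,f$ are trivial on $H$, so $\chi^n=1$ on $H$. Conversely, $H$ contains the scalings of $y_1$ by all $n$-th roots of unity. Thus $\chi(H)$ has order $n$, and $H$ has at least $n$ connected components.

A torus acting on an affine variety has only finitely many stabilizers: the stabilizer of a point depends only on which members of a finite semi-invariant generating set vanish there. Since $n$ is arbitrary, the tori $\mathbb T_n$ cannot lie in finitely many conjugacy classes. ∎

**Examples** (cf. [GP, Corollaries 5.4 and 5.5]). The hypothesis holds in the following two cases.

- Take $V=\mathbb A^1$, $f$ separable of degree at least two, and $T=1$. A torus preserving the set of roots fixes two points of the line, so it is trivial.
- Take $V=\mathbb A^s$ with $s\ge2$, $f=z_1^{l_1}\cdots z_s^{l_s}+1$ with all $l_i\ge1$, and $T$ the largest diagonal torus fixing $f$. By Lemma 4, each $z_i$ is semi-invariant for any larger torus. So if $f$ is semi-invariant, it has the weight of $1$.

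In both cases $\dim(S\times T)=\dim X-1$. Since $\mathbb T_n$ fixes $f$, it too has dimension $\dim X-1$.

## 4. Maximal tori of different dimensions

**Proof of Theorem C.** After scaling $x$ and translating $z$, assume that $f$ is monic and has no $z^{d-1}$ term. Fix $j$ with $0\le j\le m$, and put
$$q=1+y_1+y_1y_2+\dots+y_1\cdots y_{j-1}\quad(j\text{ terms}),$$
$$F=f+wq,\qquad B=K[x,y,z]/(xw^2-F).$$
By Corollary 2, $B[u]\cong K[X]$.

The scalings of $y_1,\dots,y_m$ that fix all $j$ monomials of $wq$ form a torus $T_j$ of dimension $m-j$. It acts on $B$, fixing $z$ and $xw^2$. We show that $T_j\times K^\times$ is a maximal torus of $\operatorname{Aut}(B[u])$. Letting $j$ vary then proves the theorem.

Since $F$ is monic in $z$, the elements $x^iz^l$ with $i\geq0$ and $0\le l<d$ span $B$ over $K[y]$. In $K(y)[z]$ they have distinct degrees $di+l$, so they form a basis. In particular, the LND $w^2\partial/\partial z$ of $B$ has kernel $K[y]$.

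*Step 1: $\mathrm{ML}(B)=K[y]$.* Let $D$ be an LND of $B$ and fix $i$. Give $x$ weight $2$, $y_i$ weight $-1$, and the other variables weight $0$. Let $B_{\le n}$ be the span of the monomials of weight at most $n$. The associated graded ring is defined by the top-weight part of the equation, so it is the domain $K[x,y,z]/(xw^2-f)$.

Let $e\ge0$ be least such that $DB_{\le n}\subset B_{\le n+e}$ for all $n$. Suppose $e>0$. Then $D$ induces a nonzero LND $E$ of degree $e$ on the graded ring. The element $Ex$ has positive weight, so $x\mid Ex$ and hence $Ex=0$. Therefore
$$2xw\,Ew=f'(z)\,Ez.$$
If either of $Ew,Ez$ vanished, both would, and (F1) would give $E=0$. So both are nonzero. Since $f=xw^2$, the elements $f'$ and $xw$ generate the unit ideal. Hence $w\mid Ez$ and $f'\mid Ew$. This gives the contradiction
$$\deg_Ew<\deg_Ez\le(d-1)\deg_Ez<\deg_Ew.$$
Thus $e=0$. Then $Dy_i\in B_{\le-1}\subset y_iB$, so $Dy_i=0$.

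*Step 2: every torus $T\subset\operatorname{Aut}(B)$ has dimension at most $m-j$.* By Step 1, each $\phi\in T$ preserves $K[y]$. It therefore extends to $K(y)[z]$ and preserves the degree in $z$. Using the basis above, write
$$\phi(z)=\lambda z+c,\qquad \phi(x)=\mu x+r,$$
with $\lambda,\mu,c\in K[y]$, $r\in K[y,z]$ and $\deg_zr<d$. Since $\phi^{-1}$ has the same form, $\lambda,\mu\in K^\times$.

Applying $\phi$ to $xw^2=F$ gives
$$\phi(w)^2(\mu F/w^2+r)=f(\lambda z+c)+\phi(wq).$$
The coefficient of $z^d$ gives $\mu\,\phi(w)^2=\lambda^dw^2$. So $w$ is $T$-semi-invariant, and $T$ scales each $y_i$ by (F3). Moreover,
$$f(\lambda z+c)+\phi(wq)\equiv\lambda^d\big(f(z)+wq\big)\pmod{w^2K[y,z]}.\tag{1}$$

The coefficient of $z^{d-1}$ in (1) shows that $w^2\mid c$. Setting $y=0$ then gives $f(\lambda z)=\lambda^df(z)$. As $f\ne z^d$, the character $\phi\mapsto\lambda$ has finite image, so it is trivial.

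Now (1) says that $\phi(wq)\equiv wq\pmod{w^2}$. The monomials of $wq$ are linear in $y_m$, so none is divisible by $w^2$, and $\phi$ fixes each of them. Thus restriction to $K[y]$ maps $T$ into $T_j$. The kernel consists of translations $z\mapsto z+c$. It is a torsion-free closed subgroup of a torus, hence trivial.

*Step 3: maximality.* Let $\mathbb T\supset T_j\times K^\times$ be a torus in $\operatorname{Aut}(B[u])$. It preserves $B$, the ring of $K^\times$-invariants, and it scales $u$ by Lemma 4. Step 2 gives $\dim\mathbb T\le m-j+1$, so $\mathbb T=T_j\times K^\times$. ∎

Step 2 also shows that the $m+1$ rings $B$ are pairwise non-isomorphic, although their cylinders are isomorphic.

## 5. Cylinders over trinomial varieties

Let $M_0,\dots,M_r$, with $r\ge1$, be monomials in disjoint sets of variables, involving $n$ variables in all. They are nonconstant, except that $M_0=1$ is allowed. The associated *trinomial variety* $Y\subset\mathbb A^n$ is defined by
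$$M_i=\lambda_iM_0+\mu_iM_1\qquad(2\le i\le r),$$
where the vectors $(1,0),(0,1),(\lambda_2,\mu_2),\dots,(\lambda_r,\mu_r)$ are pairwise linearly independent. It has Type I if $M_0=1$ and Type II otherwise. These equations generate a prime ideal, and $\dim Y=n-r+1$ [HW, Theorem 1.2].

On $Y$, any two of the $M_i$ span all the others, so the nonconstant ones may be renumbered freely. We use the following part of the rigidity criterion.

**Criterion** ([EGS, Theorem 4]). *If $Y$ has a nonzero LND, then after renumbering one of the following holds:*

*(a) $M_i=x_iN_i$ for all $i\ge2$;*

*(b) $Y$ has Type II, $r\ge2$, $M_0=(x_0N_0)^2$, $M_1=(x_1N_1)^2$, and $M_i=x_iN_i$ for all $i\ge3$.*

*Here $x_i$ is a variable and $N_i$ is a monomial, possibly $1$, in the other variables of $M_i$.*

**Proof of Theorem D.** It suffices to treat $\theta=1$. Put $B=K[Y]$. Call the variables of the $N_i$ the *$y$-variables*. Call the variables of $M_0M_1$ in case (a), or of $M_2$ in case (b), the *$z$-variables*.

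*Step 1: write the equations as $x_iN_i=f_i$.* In case (a), fix a variable $z_1$ of $M_1$ and put
$$\rho=1,\qquad \tau=M_1/M_0,\qquad f_i=M_0(\lambda_i+\mu_i\tau).$$

In case (b), fix a variable $z_1$ of $M_2$, and rescale $x_0,x_1$ so that $M_2=M_0-M_1$. Put
$$\rho=x_0N_0-x_1N_1,\qquad \gamma=x_0N_0+x_1N_1,\qquad \tau=\gamma/\rho=M_2/\rho^2.$$
Then $x_iN_i=f_i$, where
$$f_0=\frac\rho2(\tau+1),\qquad f_1=\frac\rho2(\tau-1),\qquad f_i=\frac{\rho^2}4\big(\lambda_i(\tau+1)^2+\mu_i(\tau-1)^2\big)\quad(i\ge3).$$

In both cases, the polynomial $\psi_i(\tau)$ appearing in $f_i$ is nonconstant and has simple nonzero roots. For the quadratic ones, the discriminant is $-16\lambda_i\mu_i$, and the leading and constant coefficients are $\lambda_i+\mu_i$. These are nonzero by pairwise independence.

Call the following functions *coordinates*, in this order:
$$\rho\ \text{(in case (b) only)},\qquad\text{the }y\text{-variables},\qquad\text{the }z\text{-variables},\qquad u.$$
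They generate $K(X)$, and their number is $n-r+2=\dim X$. Hence they are algebraically independent.

*Step 2: for each coordinate $c$, find an LND $D_c$ of $B[u]$ that kills all earlier coordinates but not $c$.*

For $u$, take $D_u=\partial/\partial u$.

For a $z$-variable $z$, let $h$ be the product of $\rho$ and all $y$-variables. Then $B[1/h]$ is a polynomial ring in the $z$-variables over the Laurent polynomial ring in the coordinates preceding them. By (F2), we may take $D_z=h^s\partial/\partial z$ for large $s$.

For a variable $y$ of $N_i$, let $h_i$ be the product of $\rho$, the $z$-variables other than $z_1$, and the $y$-variables outside $N_i$. Let $R_i$ be the Laurent polynomial ring in these coordinates. All $x_l=f_l/N_l$ with $l\ne i$ lie in $R_i[z_1]$, so
$$B[1/h_i]=R_i[\text{variables of }N_i,\ z_1,\ f_i/N_i].$$
Up to units of $R_i$, we have $\tau=z_1^k$ with $k\geq1$, $f_i=\psi_i(\tau)$, and $z_1\,\partial f_i/\partial z_1=\tau\psi_i'(\tau)$. Since $\psi_i$ and $\tau\psi_i'$ are coprime in $K[\tau]$, the polynomial $f_i\in R_i[z_1]$ is separable. Corollary 3 and (F2) give an LND $D_y$ of $B[u]$ that kills $\rho$, $h_i$ and all other $y$-variables, and satisfies
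$$D_yy\ne0,\qquad D_yy\text{ has no zero on }\{y=0,\ h_i\ne0\}.\tag{2}$$

For $\rho$ in case (b), use the involution $\sigma\colon x_1\mapsto-x_1$, which exchanges $\rho$ and $\gamma$. Since $D_{z_1}\gamma=D_{z_1}(M_2)/\rho\ne0$, the LND $D_\rho=\sigma D_{z_1}\sigma$ does not kill $\rho$.

*Conclusion.* The square matrix $(D_cc')$ is triangular with nonzero diagonal. So these $\dim X$ LNDs span the tangent space at a general point, and $X$ is generically flexible. A rational function killed by all of them has zero differential and is constant. ∎

## 6. Two complements

This section is not needed for Theorems A–D.

**Theorem E.** *The varieties in Theorem D are flexible.*

*Proof.* Again assume $\theta=1$, and keep the notation of §5. The set $O$ of flexible points is nonempty, open and $\operatorname{Aut}(X)$-stable. Let $p$ be a smooth point of $X$.

*(i) Suppose $h(p)\neq0$.* The coordinates identify $U=\{h\ne0\}$ with the product of a torus and an affine space. The flows of the $D_z$ and of $D_u$ act transitively on each fibre over the torus. Any variable of $N_i$ can be rescaled by an automorphism that compensates in $x_i$. In case (b), we can also multiply $\rho$ by any $t\in K^\times$: multiply $x_0,x_1$ by $t$, multiply the other $x_i$ by $t^2$, and rescale $z_1$ so as to multiply $M_2$ by $t^2$. Thus $U$ lies in one $\operatorname{Aut}(X)$-orbit. Since $U$ meets $O$, we get $U\subset O$.

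*(ii) Suppose not all $M_l$ vanish at $p$.* Then at most one does. In case (b), $\rho$ and $\gamma$ do not both vanish at $p$, so after applying $\sigma$ we may assume $\rho(p)\ne0$. If $p\notin U$, then $N_i(p)=0$ for some $i$. All $M_l$ with $l\ne i$ are then nonzero at $p$, so $h_i(p)\ne0$. If a variable $y$ of $N_i$ vanishes at $p$, then by (2) the flow of $D_y$ makes it nonzero. This flow changes neither $h_i$ nor the other $y$-variables. Finitely many such moves bring $p$ into $U$, so $p\in O$.

*(iii) Suppose all $M_l$ vanish at $p$.* Then $Y$ has Type II. The linear relation among any three of the monomials is a nontrivial linear combination of the $r-1$ defining equations. By the Jacobian criterion, at most two monomials therefore have zero differential at $p$ on the ambient space. Each of the others vanishes to order exactly one, so it has the form $x_lN_l$ with $N_l(p)\ne0$. After renumbering, this is a presentation of kind (a) with $h(p)\ne0$. Apply (i) to that presentation. ∎

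**Proposition F.** *Let $\xi$ be a nonzero LND on a variety $V$, and let $L=\operatorname{Frac}(\ker\xi)$. Choose a local slice $z$, so that $L\cdot K[V]=L[z]$. Suppose $f_1,\dots,f_s\in K[V]$ are separable in $L[z]$, and $N_1,\dots,N_s$ are monomials in disjoint sets of new variables $y$. Put*
$$X=\operatorname{Spec}K[V][y,f_1/N_1,\dots,f_s/N_s][u].$$
*Then $\mathrm{FML}(X)\subset L$.*

*Proof.* Construct $D_y,D_z,D_u$ as in Step 2 of §5. For $D_z$, localize to $L(y)[z,u]$. For a variable of $N_i$, take as $R_i$ the field generated over $L$ by the $y$-variables outside $N_i$. Corollary 3 and (F2) apply as before. The resulting LNDs kill $L$ and form a triangular basis of the $L$-derivations of $K(X)=L(y,z,u)$. Their common field of constants is $L$. ∎

Theorem 8.10 of [GP] is the case where $f_i=\alpha_ir_i^{p_i}+\beta_i\notin\ker\xi$, with $r_i$ a local slice, $\alpha_i,\beta_i\in\ker\xi$ and $\beta_i\ne0$, under an additional factorial grading hypothesis. These $f_i$ are separable because each $r_i$ has degree one in $z$.
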